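# The rank–spark uniqueness theorem by one change of basis

Claude

*Autonomous unpublished manuscript*

## Abstract

Davies and Eldar's uniqueness theorem says that a matrix Φ determines every matrix X with k nonzero rows and rank r from the product ΦX if and only if 2k < spark(Φ) − 1 + r. Earlier proofs of sufficiency are dimension counts. We replace the count by one change of basis, after which every column of X has at most k − r + 1 nonzero entries. The definition of spark then finishes the proof, one column at a time. A 0–1 matrix in the same normal form proves necessity for all admissible parameters.

## 1. The theorem

Let Φ be an m × n matrix with m < n. In Sections 1–4 the field is arbitrary and the columns of Φ need not be normalized. The *spark* s of Φ is the least number of nonzero entries in a nonzero vector of ker Φ. Let $\mathcal J_k$ be the set of n × l matrices with at most k nonzero rows. Call $X\in\mathcal J_k$ *determined* if it is the only $Z\in\mathcal J_k$ with ΦZ = ΦX.

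**Theorem** (Davies–Eldar [1, Theorem 2]). *Let 1 ≤ r ≤ k ≤ n and r ≤ l, and consider the condition*

$$2k<s-1+r. \tag{$*$}$$

1. *If $(*)$ holds, every $X\in\mathcal J_k$ of rank at least r is determined.*
2. *If $(*)$ fails, some X with exactly k nonzero rows and rank exactly r is not determined.*
3. *For each $X\in\mathcal J_k$ of rank r, condition $(*)$ is equivalent to 2k < s − 1 + rank(ΦX).*

Part 1 is sufficiency. Part 2 is necessity, in the worst-case sense in which it is proved in [1]. Part 3 is the equivalence of the two forms of the condition, numbered (6) and (7) in [1]. The restrictions on k and r say only that a nonzero n × l matrix with these parameters exists.

## 2. Earlier proofs and what is new

The sufficient condition goes back to Wax and Ziskind [2] in array processing. Feng and Bresler [3], Cotter et al. [4], and Chen and Huo [5] developed it for joint sparse recovery. Davies and Eldar quote Chen and Huo's theorem, which is stated with rank(ΦX). They pass to rank X by a separate lemma, and add the converse.

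The same condition arose in the decoding of interleaved codes, where s is the minimum distance. Metzner and Kapturowski [6] treated r = k. Roth and Vontobel [7, Lemma 1 and Theorem 2] prove the general case, and credit its statement to Haslach and Vinck.

Roth and Vontobel's argument is the simplest published proof of sufficiency that I know. In our notation, suppose that D = X − Z is nonzero and ΦD = 0. Let q be the number of rows in which both X and Z are nonzero, and let w be the number of nonzero rows of D. The proof combines three estimates:

$$w\le 2k-q,\qquad \operatorname{rank}D\ge r-q,\qquad w-\operatorname{rank}D\ge s-1 .$$

The third is the Singleton bound [8], applied to the code spanned by the columns of D with its zero coordinates deleted.

**What is new is the proof of part 1.** A textbook proof of the Singleton bound puts a generator matrix in systematic form and counts nonzero entries. We apply that step to X itself instead of to X − Z, and it is then the whole proof. The overlap q, the rank of D and all three estimates disappear. The argument works directly with rank X, so it does not need part 3 either.

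Systematic form is classical, and the number k − r + 1 is familiar in this subject. It occurs in the generalized MUSIC criterion of Kim, Lee and Ye [9]. Roth and Vontobel use linear combinations with at most this many nonzero entries to analyse a Reed–Solomon decoder [7, Lemma 3]. To my knowledge, it has not been recorded that this observation alone proves the uniqueness theorem for arbitrary Φ.

The proof of part 2 is a streamlined form of Davies and Eldar's idea of splitting a null vector and adjoining an identity block. The proof of part 3 is their short argument, included for completeness.

## 3. Proof

Put **a = k − r + 1**. Condition $(*)$ then reads **a + k < s**.

**Part 1.** Let $Z\in\mathcal J_k$ satisfy ΦZ = ΦX. Choose r linearly independent rows of X, and take them as the first r rows of an invertible l × l matrix B.

Right multiplication by $B^{-1}$ keeps zero rows zero, and turns the chosen rows into r distinct rows of the identity matrix. Each column of $XB^{-1}$ therefore vanishes in at least r − 1 of the chosen rows, so it has at most k − (r − 1) = a nonzero entries. Each column of $ZB^{-1}$ has at most k.

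Thus each column of $(X-Z)B^{-1}$ lies in ker Φ and has at most a + k < s nonzero entries, so it is zero. Hence X = Z. ∎

**Part 2.** Let $e_1,\dots,e_n$ be the standard basis vectors, and put $u_j=e_1+\dots+e_j$. Permuting and rescaling coordinates changes neither ranks nor numbers of nonzero rows. We may therefore assume that $u_s$ is a sparsest nonzero vector of ker Φ. Define the n × l matrices

$$X=[\,u_a,\ e_{a+1},\dots,e_k,\ 0,\dots,0\,],\qquad Z=[\,u_a-u_s,\ e_{a+1},\dots,e_k,\ 0,\dots,0\,].$$

Then X ≠ Z and ΦX = ΦZ. The supports of the r nonzero columns of X partition {1, …, k}, so X has rank r and exactly k nonzero rows.

If s ≤ k, then Z vanishes outside rows 1, …, k. If s > k, then Z vanishes outside rows a + 1, …, s, and s − a ≤ k because $(*)$ fails. In both cases $Z\in\mathcal J_k$. ∎

**Part 3.** Since rank(ΦX) ≤ r, the second condition implies $(*)$. Conversely, $(*)$ gives k < s. Every vector in the column space of X has at most k nonzero entries, so Φ is injective on that space and rank(ΦX) = r. ∎

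## 4. Remarks on the converse

**The worst-case reading is forced.** An individual X can violate $(*)$ and still be determined. Take

$$\Phi=\begin{pmatrix}1&1&0\\0&0&1\end{pmatrix},\qquad X=(0,0,1)^{T}.$$

Here s = 2 and k = r = 1, so $(*)$ fails. Yet X is the only vector with at most one nonzero entry that Φ maps to $(0,1)^T$.

**All parameters are covered.** The construction in [1] selects 2k − r + 1 coordinates, which presupposes 2k − r + 1 ≤ n. It gives exactly k nonzero rows only when k − r + 1 specified entries of the null vector are nonzero. The proof above needs neither assumption.

**Knowing the rank does not help.** Over ℝ or ℂ, the competitor Z can also be taken to have rank r. If s > k, it already does, because row s of Z is nonzero only in the first column. If s ≤ k, use $u_a+u_s$ as the first column of Z. Then Z still vanishes outside rows 1, …, k, and its first row is nonzero only in the first column. In both cases the first column is independent of $e_{a+1},\dots,e_k$. So $(*)$ is also equivalent to injectivity of X ↦ ΦX on the rank-r members of $\mathcal J_k$.

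## 5. The full-rank algorithms

When r = k, condition $(*)$ becomes k + 1 < s. Davies and Eldar also state two algorithmic guarantees for this case [1, Theorems 5 and 6], the first due to Feng and Bresler [3]. They are not needed above, but one short argument gives both, using the MUSIC principle as in [1, 3].

Let Φ be real with columns $\phi_j$, and let Y = ΦX. For an index set I, let P be the orthogonal projector with kernel span$\{\phi_i:i\in I\}$. The *score* of j ∉ I is the length of the orthogonal projection of the unit vector $P\phi_j/\|P\phi_j\|_2$ onto the column space of PY.

- *Rank aware thresholding* takes I = ∅ and selects the k indices of highest score.
- *RA-ORMP* starts from I = ∅ and repeatedly adds an index of highest score, until PY = 0.

Both then solve for X by least squares on the selected columns.

**Proposition.** *If X has k nonzero rows and rank k, and k + 1 < s, then both algorithms return X.*

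*Proof.* Let S index the nonzero rows of X. The columns of X span all vectors supported on S, so the column space of Y is V = span$\{\phi_i:i\in S\}$. Any k + 1 columns of Φ are independent, so $\phi_j\in V$ if and only if j ∈ S.

Let I be a proper subset of S, and let j ∉ I. The same independence gives $P\phi_j\ne0$. Since ker P ⊆ V,

$$P\phi_j\in PV\iff \phi_j\in V\iff j\in S .$$

Hence the indices in S ∖ I have score 1, and those outside S have score less than 1. Also, PY ≠ 0 while I is a proper subset of S, and PY = 0 when I = S. Both algorithms therefore select exactly S. The columns indexed by S are independent, so least squares returns X. ∎
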